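\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cupv}{cup}
\DeclareMathOperator{\Capv}{cap}

\begin{document}

\title[KLV polynomials on partial flag varieties]{Kazhdan--Lusztig--Vogan polynomials of $(1,2,1,2)$-avoiding $GL(p,\C)\times GL(q,\C)$-orbit closures on partial flag varieties}
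\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woo and Wyser gave a combinatorial formula for the Kazhdan--Lusztig--Vogan polynomials of the $(1,2,1,2)$-avoiding $GL(p,\C)\times GL(q,\C)$-orbit closures on the full flag variety. We give a formula for the $(1,2,1,2)$-avoiding orbit closures on every partial flag variety. After pullback to the full flag variety, their clans may contain the pattern any number of times.

The polynomial is a coefficient in the skein module of a surface made from two discs and one band for each block of the flag, and we compute it by an explicit insertion rule. The rule is manifestly positive at every closed orbit. It is manifestly positive at all orbits when the crossings of the clan occur in a single block. This covers every orbit closure on a two-step flag variety and every clan with $\min(p,q)\le2$.
\end{abstract}

\maketitle

\section{Introduction}

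Let $G$ be a complex reductive group with Borel subgroup $B$. The local intersection cohomology of the Schubert varieties in $G/B$ is recorded by the Kazhdan--Lusztig (KL) polynomials \cite{KL79,KL80}. These are defined by a recursion, and explicit positive formulas are known only for special families. In type $A$ the families include the following:
\begin{itemize}
\item cograssmannian permutations, treated by Lascoux and Sch\"utzenberger \cite{LS};
\item covexillary permutations, treated by Lascoux \cite{La};
\item $321$-hexagon-avoiding permutations, treated by Billey and Warrington \cite{BW}.
\end{itemize}

Now let $G=GL(n,\C)$ and $K=GL(p,\C)\times GL(n-p,\C)$. The $K$-orbits on $G/B$ are indexed by clans, and the local intersection cohomology of their closures is recorded by the Kazhdan--Lusztig--Vogan (KLV) polynomials $P_{\tau,\gamma}(q)$ of \cite{LV}. Much less is known here.
\begin{itemize}
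\item Woo and Wyser \cite{WW}, extending a result of Collingwood \cite{Co}, computed $P_{\tau,\gamma}$ when $\gamma$ avoids $(1,2,1,2)$. The orbit closure is then a Richardson variety, and $P_{\tau,\gamma}$ is a product of two Lascoux--Sch\"utzenberger polynomials.
\item Woo, Wyser and Yong \cite{WWY} showed that the local geometry of a pair $\tau\le\gamma$ is governed by interval patterns.
\item Characteristic cycles of these orbit closures are studied in \cite{BST,GJL}. They can be reducible.
\end{itemize}
To our knowledge, the formula of \cite{WW} is still the most general explicit one.

In this paper we replace $B$ by an arbitrary parabolic subgroup $P$. The positions of a clan are then grouped into blocks, and a $K$-orbit on $G/P$ avoids $(1,2,1,2)$ if the pattern does not occur in four different blocks. We call the clans obtained by pulling back the closures of these orbits \emph{$P$-noncrossing}. For $P=B$ they are the clans of \cite{WW}. In general they contain $(1,2,1,2)$, and their polynomials do not factor.

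Our main result, Theorem~\ref{thm:main}, is a non-recursive formula for $P_{\tau,\gamma}(q)$, valid for every $P$, every $P$-noncrossing $\gamma$ and every $\tau$. It is a sum over explicit combinatorial objects, which we call histories. All terms are nonnegative in each of the following cases:
\begin{itemize}
\item $\tau$ is a closed orbit;
\item $\tau$ is arbitrary, and the crossings of $\gamma$ occur in a single block.
\end{itemize}
The second case contains the theorem of \cite{WW}. It also contains all orbit closures on two-step flag varieties, and all clans for $U(p,2)$.

The idea is that the two lattice paths of \cite{WW} should be drawn on two discs, and that the discs should be glued along one band for each block. On a single disc we use the graphical calculus of Frenkel and Khovanov \cite{FK}. On the glued surface, the KLV polynomials turn out to be coefficients in the band basis of D.~Thurston \cite{Th}. Chebyshev polynomials enter this basis as they enter the dual canonical basis of Kronecker type \cite{Lam}. On the geometric side, we let a larger group move the two eigenspaces of an involution almost independently. This resembles Springer's treatment of group compactifications \cite{Sp}.

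We remark on two limits of the result. First, outside the cases described in Theorem~\ref{thm:main} the formula can have negative terms, all of one explicit kind, and we have not been able to remove them. Second, it does not reach every clan. For $n\le6$ the clans it misses are $(1,2,3,1,2,3)$, $(1,2,+,-,1,2)$ and $(1,2,-,+,1,2)$. A positive formula for all clans would include one for all KL polynomials of type $A$.

\section{Preliminaries}

\subsection{Notation and conventions}

Let $B$ be the upper triangular matrices, and let $U^-$ be the lower unitriangular matrices. Fix a composition $n=n_1+\dots+n_m$. It divides $\{1,\dots,n\}$ into consecutive \textbf{blocks}. Let $P\supseteq B$ be the corresponding parabolic subgroup, $L_P$ its block diagonal Levi subgroup, and $U_P^-$ the unipotent radical of the opposite parabolic. For a subspace $V\subseteq\C^n$, write $\gr V=\bigoplus_k\gr_kV$ for the associated graded subspace with respect to the blocks. The symbol $\eps$ denotes a sign.

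We identify $G/K$ with the open set of complementary pairs $(V_+,V_-)$ in
\[ \mathcal G=\mathrm{Gr}(p,n)\times \mathrm{Gr}(n-p,n). \]
The $K$-orbits on $G/B$ correspond to the $B$-orbits on $G/K$. The correspondence preserves closure order and local intersection cohomology, and we work on $G/K$.

\subsection{Combinatorial parameters for $K$-orbits}

A \textbf{clan} is a partial matching of $\{1,\dots,n\}$ whose unmatched positions carry signs. We require that the number of $+$ signs plus the number of matched pairs be $p$. A matched pair $(i,j)$ with $i<j$ is an \textbf{arc}, and is written as a repeated natural number. Arcs $(i,j)$ and $(i',j')$ \textbf{cross} if $i<i'<j<j'$. As in \cite{WW}, the \textbf{FS-pattern} of a clan is obtained by writing $\sF$ at the left end and $\sS$ at the right end of each arc.

The orbit $Q_\gamma$ contains the pair in which $V_\eps$ is spanned by the $e_i$ with $\gamma_i=\eps$ and by the vectors $e_j+\eps e_i$ for the arcs $(i,j)$. Its closure is $Y_\gamma$. Wyser \cite[\S2]{Wy} showed that the closure order is generated by the following upward moves on subsequences:
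\begin{equation}\label{eq:moves}
\begin{gathered}
(\eps,-\eps)\to(1,1),\qquad (1,1,\eps)\to(1,\eps,1),\qquad(\eps,1,1)\to(1,\eps,1),\\
(1,1,2,2)\to(1,2,1,2),\qquad(1,1,2,2)\to(1,\eps,-\eps,1),\\
(1,2,1,2)\to(1,2,2,1).
\end{gathered}
\end{equation}

\begin{definition}\label{def:nc}
A clan $\gamma$ is \textbf{$P$-noncrossing} if the following hold.
\begin{enumerate}
\item In each block its FS-pattern has the form $\sF\cdots\sF\,\eps\cdots\eps\,\sS\cdots\sS$. Any of the three runs may be empty, and $\eps$ may depend on the block.
\item Whenever $(i,j)$ and $(i',j')$ cross, with $i<i'$, there is a block that contains $i'$ and $j$ but neither $i$ nor $j'$.
\end{enumerate}
\end{definition}

For example, $(1\mid2,3\mid2,4\mid3,4\mid1)$ is $P$-noncrossing for the blocks shown.

The \textbf{type} $t$ of a clan consists of four numbers for each block $k$:
\begin{itemize}
\item $s_k$ counts the arcs that end in block $k$ and begin in an earlier block;
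\item $f_k$ counts the arcs that begin in block $k$ and end in a later block;
\item $a_k$ counts the $+$ signs and the arcs contained in block $k$;
\item $b_k$ counts the $-$ signs and the arcs contained in block $k$.
\end{itemize}
Block $k$ is \textbf{crossed} if $s_k>0$ and $f_k>0$. In a $P$-noncrossing clan, these are the blocks that occur in condition (2).

We write $t$ as the string whose $k$th block is $-^{b_k}\sS^{s_k}\sF^{f_k}+^{a_k}$, and attach to it two words in the letters $\up,\dn$. The word $w_+(t)$ has $\up$ in place of $+$ and $\sS$, and $\dn$ elsewhere. The word $w_-(t)$ is formed by first reversing each block, and then writing $\up$ in place of $-$ and $\sS$, and $\dn$ elsewhere. So their $k$th blocks are
\[ \dn^{b_k}\up^{s_k}\dn^{f_k}\up^{a_k}\qquad\text{and}\qquad \dn^{a_k+f_k}\up^{s_k+b_k}. \]
For a word $x$, let $\cro(x)$ be the number of pairs consisting of a letter $\up$ and a later letter $\dn$. Call $x$ \textbf{sorted} if $\cro(x)=0$. Every block of $w_-(t)$ is sorted. Put $\cro(t)=\cro(w_+(t))+\cro(w_-(t))$.

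\subsection{KLV polynomials}

For our pair $(G,K)$ all equivariant local systems are trivial. By \cite{LV},
\[ P_{\tau,\gamma}(q)=\sum_i\dim IH^{2i}_x(Y_\gamma)\,q^i\qquad(x\in Q_\tau), \]
and the odd groups vanish.

Let $H\subseteq P\times P$ consist of the pairs with the same image in $L_P$. It acts on $\mathcal G$. The unipotent radicals move $V_+$ and $V_-$ independently to $\gr V_+$ and $\gr V_-$. Hence the $H$-orbits $O_t$ are classified by the numbers
\[ s_k=\dim(\gr_kV_+\cap\gr_kV_-),\quad a_k+s_k=\dim\gr_kV_+,\quad b_k+s_k=\dim\gr_kV_-, \]
with $f_k=n_k-s_k-a_k-b_k$. We call these numbers the type of $(V_+,V_-)$. On $Q_\gamma$ they give the type of $\gamma$.

\begin{lemma}\label{lem:dense}
A clan $\gamma$ of type $u$ is $P$-noncrossing if and only if $Y_\gamma=\overline{O_u}\cap G/K$.
\end{lemma}
\begin{proof}
The variety $O_u\cap G/K$ is irreducible, locally closed and $B$-stable, so it has a dense orbit. That orbit is $Q_\gamma$ exactly when every move from $\gamma$ changes the type.

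Suppose $\gamma$ is $P$-noncrossing. In each move of \eqref{eq:moves} but the last, there are positions $i<j$ and a sign $\eps$ with three properties: the FS-letter at $i$ is $\eps$ or $\sS$; the letter at $j$ is $-\eps$ or $\sF$; and the move lowers $\dim(V_\eps\cap\langle e_1,\dots,e_a\rangle)$ for $i\le a<j$. By (1), $i$ and $j$ lie in different blocks, so the type changes. By (2), the last move lowers some $s_k$.

Conversely, if (1) fails, then two adjacent positions of a block read $(\eps,-\eps)$, $(\eps,\sF)$, $(\sS,\eps)$ or $(\sS,\sF)$. The move that matches or exchanges these two positions preserves the type. If (2) fails for two crossing arcs, then the last move on these arcs preserves the type.
\end{proof}

The $K$-orbits on $G/P$ are classified by the numbers $a_k,b_k$ and the number of arcs joining each two blocks \cite[\S2]{Mc}. Say that such an orbit avoids $(1,2,1,2)$ if no two arcs cross with their ends in four different blocks. Each type of clans contains exactly one such orbit, since the arcs ending in a block must begin at the latest available positions in earlier blocks. By Lemma~\ref{lem:dense}, the $Y_\gamma$ with $\gamma$ $P$-noncrossing therefore correspond exactly to the closures of these orbits.

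Lemma~\ref{lem:dense} also shows that, for such $\gamma$, the polynomial $P_{\tau,\gamma}$ depends only on the types $t,u$ of $\tau,\gamma$. It is the local intersection cohomology polynomial of $\overline{O_u}$ along $O_t$, and we denote it by $P_{t,u}$.

Label $e_1,\dots,e_n$ by the letters of the string $t$. Let $E_\eps$ be spanned by the vectors labelled $\eps$ or $\sS$, and put
\[ Z_t=U^-E_+\times U_P^-E_-\subseteq\mathcal G. \]
This is an affine space of dimension $\cro(t)$.

\begin{lemma}\label{lem:slice}
The orbit $O_t$ has codimension $\cro(t)$. Every point of $Z_t$ other than $(E_+,E_-)$ has a type $t'$ with $O_t\subseteq\overline{O_{t'}}$ and $\cro(t')<\cro(t)$. If $t,u$ are types of clans, then for infinitely many prime powers $q$,
\begin{equation}\label{eq:KL}
q^{\cro(t)-\cro(u)}P_{t,u}(q^{-1})=\sum_{z\in Z_t(\Fq)}P_{\mathrm{type}(z),u}(q).
\end{equation}
\end{lemma}
\begin{proof}
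Use graph coordinates on $\mathcal G$ at $(E_+,E_-)$. The Lie algebra of $H$ gives all directions that move a vector to an earlier block. Within a block it gives all directions, except that the coordinates from $\sS$ to $\sF$ of $V_+$ and of $V_-$ move together. So $Z_t$ is a transversal slice to $O_t$. A regular one-parameter subgroup of the diagonal torus of $L_P\subseteq H$ contracts $Z_t$ to its base point. This proves the first two statements. In particular, if $O_t$ meets $G/K$, then so does each $O_{t'}$.

The identity \eqref{eq:KL} follows by the argument of \cite{KL80}. The intersection complex of $\overline{O_u}$ restricts to that of $\overline{O_u}\cap Z_t$, which is empty or has dimension $\cro(t)-\cro(u)$. By contraction, its compactly supported cohomology is its costalk at the base point, and this is dual to the stalk. Over a suitable $\Fq$ and all its finite extensions, Frobenius acts on the stalks in degree $2i$ with eigenvalues $q^i$ \cite{LV}. The trace formula now gives \eqref{eq:KL}.
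\end{proof}

\section{Curve Diagrams for $(1,2,1,2)$-avoiding Orbit Closures}

\subsection{Diagrams on one disc}

We recall the calculus of \cite{FK}. Let $\cD$ be the free $\Z[v^{\pm1}]$-module on words in $\up,\dn$. Put
\begin{gather*}
\Cupv=\up\dn-v\,\dn\up,\\
\Capv(\up\up)=\Capv(\dn\dn)=0,\qquad\Capv(\dn\up)=1,\qquad\Capv(\up\dn)=-v^{-1}.
\end{gather*}
These satisfy the zigzag identities, and $\Capv(\Cupv)=-v-v^{-1}$. So crossingless planar diagrams act on $\cD$. A telescoping sum gives
\begin{equation}\label{eq:pieri}
\up^f\dn=v^f\,\dn\up^f+\sum_{i=1}^fv^{f-i}\;\up^{i-1}\,\Cupv\,\up^{f-i}.
\end{equation}

Given a word $x$, read it from left to right and match each $\dn$ with the nearest unmatched $\up$ to its left, if there is one. Let $D_x\in\cD$ be obtained by replacing each matched pair by $\Cupv$. By triangularity, the $D_x$ form a basis of $\cD$.

We draw $D_x$ in a disc, with the letters along the top and two \textbf{base intervals} $\sL,\sR$ at the bottom left and right. Matched letters are joined to each other. Each unmatched $\dn$ is joined to $\sL$, and each unmatched $\up$ to $\sR$. Applying a cap to $D_x$ then amounts to drawing it, and removing any component that no longer meets the top with the factor
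\begin{equation}\label{eq:trivial}
\begin{cases}
-v-v^{-1}&\text{for a closed curve,}\\
0&\text{for an arc from $\sL$ to $\sL$ or from $\sR$ to $\sR$,}\\
1&\text{for an arc from $\sL$ to $\sR$.}
\end{cases}
\end{equation}
The \textbf{bar involution} of $\cD$ sends $v$ to $v^{-1}$ and fixes every $D_x$. It commutes with the action of cups and caps.

\subsection{The surface}

Take two copies $\Delta_+,\Delta_-$ of the oriented disc, and mark $m$ disjoint intervals along the top of each, numbered from left to right. Let $\Sigma$ be the oriented surface obtained by joining the two $k$th intervals by a band, for each $k$. Parallel strands through a band meet the two discs in opposite left-to-right orders. This is why the blocks were reversed in $w_-(t)$.

A \textbf{multicurve} is a finite set of disjoint simple closed curves and simple arcs in $\Sigma$, the arcs ending on the four base intervals. The homotopy class of a component is recorded by its end intervals, if any, and by the sequence of bands it passes through. Consecutive passages through the same band are cancelled, cyclically in the case of a closed curve. A component is \textbf{trivial} if nothing remains of the sequence.

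We use three standard facts \cite{Ep}. A trivial simple arc cuts off a disc. Two disjoint homotopic nontrivial arcs bound a rectangle. Two disjoint homotopic nontrivial closed curves bound an annulus.

Let $\cS$ be the free $\Z[v^{\pm1}]$-module on the multicurves without trivial components, taken up to homotopy. Any multicurve defines an element of $\cS$ by the rules \eqref{eq:trivial}. The bar involution of $\cS$ inverts $v$ and fixes multicurves.

Let $C_r(z)=\sum_j(-1)^j\binom{r-j}{j}z^{r-2j}$ be the Chebyshev polynomial of the second kind. Then $z^r=\sum_j\beta(r,j)C_j(z)$, where $\beta(r,j)$ counts the walks from $0$ to $j$ with $r$ steps $\pm1$ that never go below $0$. Write $r_z(M)$ for the number of copies of the closed curve $z$ in a multicurve $M$. Replacing each $z^{r_z(M)}$ by $C_{r_z(M)}(z)$ gives an element $B(M)\in\cS$. These elements form the \textbf{band basis} \cite{Th}, and they are fixed by the bar involution. The coefficient of $B(M')$ in $M$ is
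\begin{equation}\label{eq:mu}
\langle M,M'\rangle=
\begin{cases}
\prod_z\beta\bigl(r_z(M),r_z(M')\bigr)&\text{if $M$ and $M'$ have the same arcs,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For words $x,y$ of length $n$, draw $D_x$ on $\Delta_+$ and $D_y$ on $\Delta_-$, and connect them by $n_k$ parallel strands through band $k$. Extend bilinearly to a product $X*Y\in\cS$. Then $\overline{X*Y}=\overline X*\overline Y$, and a diagram acting within one block can be slid through its band from $X$ to $Y$.

\begin{definition}
For a type $t$, put $T_t=w_+(t)*w_-(t)$. Next, delete $\min(s_k,f_k)$ letters $\sS$ and equally many letters $\sF$ from each block of $t$. Let $x_\pm$ be the two words of the shortened string, and let $M_t$ be the multicurve obtained by gluing $D_{x_+}$ to $D_{x_-}$ through the bands. Put $B_t=B(M_t)$.
\end{definition}

All blocks of $x_\pm$ are sorted, so no cup of $D_{x_\pm}$ lies within a block. Hence no passages of $M_t$ cancel, and $M_t$ passes through band $k$ exactly $n_k-2\min(s_k,f_k)$ times. At each passage, the letter on either disc is $\dn$ if the curve continues to $\sL$ or to an earlier band, and is $\up$ otherwise. Therefore \emph{$M_t$ determines $t$}.

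\subsection{Histories}

We now expand $T_t$. Draw a horizontal \textbf{floor} across each disc. A \textbf{configuration} consists of disjoint strands and closed curves above the floors, where the strands end on the floors and each end is labelled $\up$ or $\dn$. Its value in $\cS$ is found by expanding the two words of labels in the basis $D_x$ and drawing the results below the floors. Thus $T_t$ is the value of the configuration with $n_k$ parallel strands through band $k$ and labels $w_\pm(t)$. A strand is trivial if all its passages cancel.

\begin{definition}\label{def:history}
Start from this configuration. For $k=1,\dots,m$, treat the ends in block $k$ from left to right, first on $\Delta_+$ and then on $\Delta_-$. At any time the treated ends on a floor read $\dn^e\up^f$ for some $e,f$. If the next end is labelled $\up$, do nothing. If it is labelled $\dn$, consider it together with the $f$ ends before it, and make one of these choices:
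\begin{enumerate}
\item For some $1\le i\le f$, join the $i$th and $(i+1)$st of these $f+1$ ends by a cup, and label the others $\up$. This has weight $v^{f-i}$.
\item Label the first of these ends $\dn$ and the others $\up$. This has weight $v^f$.
\end{enumerate}
If a join creates a trivial strand, erase that strand and multiply the weight by the value of $\Capv$ on its two labels. An erasure with factor $-v^{-1}$ is a \textbf{kink}. When all ends have been treated, join those labelled $\dn$ to $\sL$ and those labelled $\up$ to $\sR$.

A \textbf{history} of $t$ is a sequence $h$ of choices for which the product $\wt(h)$ of the weights is nonzero. Its final multicurve is $M(h)$.
\end{definition}

After each step, no component is trivial. Indeed, this holds at the start, and a join creates only one new component. If that component is closed, it comes from a single nontrivial strand and is nontrivial. If it is a trivial strand, then the disc it cuts off contains no other strand. So its ends are adjacent, and erasing it is an application of $\Capv$. Since the choices are the terms of \eqref{eq:pieri}, we obtain
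\begin{equation}\label{eq:expand}
T_t=\sum_h\wt(h)\,M(h).
\end{equation}

Kinks are the only source of minus signs, and they are rigid.

\begin{lemma}\label{lem:kink}
A kink occurs only while an end $x$ on $\Delta_-$ is being treated. Let $x'$ be the next end. Then the step joins two earlier ends $y'<y$, whose strands are parallel and lead to $x'$ and $x$ respectively. Both $x$ and $x'$ come from letters $\sF$ of the current block. In particular, $\wt(h)\in\pm v^{\Z_{\ge0}}$ for every history $h$.
\end{lemma}
\begin{proof}
Let $k$ be the current block. The erased strand has adjacent ends labelled $\up\dn$. The second of them, $x'$, must be untreated. The strands of later blocks have not been touched, so $x'$ lies in block $k$. The strand at an untreated end on $\Delta_+$ still runs straight to $\Delta_-$. Hence $x'$ is on $\Delta_-$. Block $k$ is sorted there, so the end labelled $\up$ has already been treated. If we were still working on $\Delta_+$, the strand would pass through band $k$ exactly once and would not be trivial. So we are treating an end $x$ on $\Delta_-$, and $x'$ is the next end.

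The erased strand was formed from two nontrivial strands, which must be homotopic. They bound a rectangle together with two disjoint segments of the floor. One segment lies between the joined ends, and the other lies between the ends of the erased strand. If $x$ were one of the joined ends, the second segment would contain the first. So the step joins two earlier ends $y'<y$, and the erased strand runs from $x$ to $x'$. Since $\Sigma$ is oriented, $y$ leads to $x$ and $y'$ leads to $x'$. The step has $i\le f-1$, so its total weight is $-v^{f-i-1}$, with a nonnegative exponent.

Finally, $x$ and $x'$ come from letters $+$ or $\sF$. The letters $+$ are last in their block on $\Delta_+$ and are labelled $\up$ there, so their strands still end on $\Delta_+$. This excludes them.
\end{proof}

\begin{prop}\label{prop:leading}
When $T_t-B_t$ is expanded in the band basis, all coefficients lie in $v\Z[v]$.
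\end{prop}
\begin{proof}
By \eqref{eq:expand} and Lemma~\ref{lem:kink}, we need only sum the histories of weight $\pm1$.

Consider first the \emph{greedy} history, which chooses $i=f$ whenever $f>0$. In block $k$ of $\Delta_+$ it joins $\min(s_k,f_k)$ letters $\sF$ to letters $\sS$ of the same block. Each resulting strand is trivial, has labels $\dn\up$ on $\Delta_-$, and is erased with factor $1$. Every other join connects passages through different bands, so nothing else cancels. The greedy history thus has weight $1$ and ends at $M_t$.

In any history of weight $\pm1$, each step is greedy or is a kink with $i=f-1$. In the second case, $y'$ and $y$ are the last two ends before $x$. The greedy choices at $x$ and $x'$ would then close up two parallel curves. Apart from those curves, they would lead to the same configuration as the kink.

Conversely, let a closed curve $z$ occur $r$ times in $M_t$. Neighbouring copies bound annuli, and no passages of $M_t$ cancel. So the copies run through the bands side by side. Take the last band used by $z$, and the rightmost group of $r$ ends at which the copies meet it on $\Delta_-$. The greedy history closes the $r$ copies at these $r$ consecutive steps. Any two consecutive steps among them can be replaced by one kink, of weight $-1$.

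There are $\binom{r-j}{j}$ ways to choose $j$ disjoint consecutive pairs. So the sum over histories of weight $\pm1$ replaces $z^r$ by $C_r(z)$, independently for each $z$. The result is $B_t$.
\end{proof}

\section{Formulas for KLV Polynomials}

The KLV polynomials are determined by \eqref{eq:KL} and their degree bound. Proposition~\ref{prop:leading} supplies the same degree bound for the coefficients of $T_t$ in the band basis. It remains to show that the bar involution of $\cS$ counts the points of the slices $Z_t$.

\subsection{The bar involution}

Fix a prime power $q$. In this subsection we first apply any bar involutions and then put $v=q^{-1/2}$. Write $\widehat x=v^{-\cro(x)}x$ for a word $x$, and $\widehat T_t=v^{-\cro(t)}T_t$.

Let $h_a=1+v^{-1}\Cupv\circ\Capv$, acting on positions $a,a+1$. It fixes $\widehat x$ if these two letters of $x$ are equal. If they read $\dn\up$, it sends $\widehat x$ to $\widehat{x'}$, where $x'$ has them exchanged. Moreover $\overline{h_a}=h_a^{-1}$ and $qh_a^{-1}=h_a+q-1$.

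For a subspace $V\subseteq\Fq^n$, form the word $x$ that has $\up$ at the positions $a$ where $\dim(V\cap\langle e_1,\dots,e_a\rangle)$ jumps, and put $[V]=\widehat x$. Let $E_x$ be the coordinate subspace with word $x$. Define a linear operator $\Theta$ by
\[ \Theta\,\widehat x=\sum_{V\in U_P^-E_x}[V]. \]
Part (1) of the next lemma is a form of the point count for parabolic $R$-polynomials \cite{De}.

\begin{lemma}\label{lem:onedisc}
\begin{enumerate}
\item We have $v^{-\cro(x)}\,\overline x=\sum_{V\in U^-E_x}[V]$. If every block of $x$ is sorted, this equals $\Theta\,\widehat x$.
\item If $a$ and $a+1$ lie in the same block, then $\Theta$ commutes with $h_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_a(c)$ act on $e_a,e_{a+1}$ by $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$. As $c$ runs over $\Fq$, the subspaces $g_a(c)V$ have the following letters in positions $a,a+1$. If $V$ has equal letters, they are unchanged. If $V$ has $\up\dn$, they are always $\dn\up$. If $V$ has $\dn\up$, they are $\up\dn$ once and $\dn\up$ otherwise. Hence
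\begin{equation}\label{eq:hecke}
qh_a^{-1}[V]=\sum_{c\in\Fq}[g_a(c)V].
\end{equation}

The first identity of (1) is clear for sorted $x$. Otherwise, let $x$ have $\up\dn$ in positions $a,a+1$, and let $x'$ have these letters exchanged. Then
\[ v^{-\cro(x)}\overline x=qh_a^{-1}\bigl(v^{-\cro(x')}\overline{x'}\bigr). \]
The map $(c,V)\mapsto g_a(c)V$ is a bijection $\Fq\times U^-E_{x'}\to U^-E_x$. So the identity follows from \eqref{eq:hecke} by induction. If every block of $x$ is sorted, then $U^-E_x=U_P^-E_x$.

For (2), note that $L_P$ normalizes $U_P^-$, and that $B\cap L_P$ preserves $[\,\cdot\,]$. Thus $\Theta[E]=\sum_{V\in U_P^-E}[V]$ for every graded subspace $E$. Since $g_a(c)\in L_P$, the claim follows from \eqref{eq:hecke}.
\end{proof}

\begin{prop}\label{prop:bar}
For every type $t$,
\[ v^{-\cro(t)}\,\overline{T_t}=\sum_{z\in Z_t(\Fq)}\widehat T_{\mathrm{type}(z)}. \]
\end{prop}
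\begin{proof}
On $\Delta_+$ we order the basis vectors as in the string $t$. On $\Delta_-$ we reverse the order within each block, which does not change $U_P^-$. Write $y=w_-(t)$. By Lemma~\ref{lem:onedisc}(1), the left side is
\[ \sum_{V_+\in U^-E_+}[V_+]*\Theta\,\widehat y. \]

Fix $V_+$, and let $t'$ be the type of $(V_+,E_-)$. In the order used on $\Delta_+$, each block splits into two parts, of which the first spans the corresponding piece of $E_-$. So $t'$ is given by the number of letters $\up$ that the word of $V_+$ has in each part, and sorting all the parts gives $w_+(t')$. The sorting is done by operators $h_a$. Slide them through the bands. They then act on pairs of equal letters of $y$, so they fix $\widehat y$. By Lemma~\ref{lem:onedisc}(2) they also fix $\Theta\,\widehat y$. Since $y=w_-(t')$, we obtain
\begin{equation}\label{eq:sort}
[V_+]*\widehat y=\widehat T_{t'},\qquad [V_+]*\Theta\,\widehat y=\widehat{w_+(t')}*\Theta\,\widehat{w_-(t')}.
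\end{equation}

Now list the letters in each block of $t'$ in the order $-,\sF,\sS,+$ instead of $-,\sS,\sF,+$. Let $x_+,x_-$ be the resulting words. Every block of $x_+$ is sorted, and $\widehat{w_+(t')}$ is obtained from $\widehat{x_+}$ by the product of operators $h_a$ that carries each $\sS$ past each $\sF$ of its block. After sliding through the bands, this product sends $\widehat{w_-(t')}$ to $\widehat{x_-}$. It commutes with $\Theta$. Hence
\[ \widehat T_{t'}=\widehat{x_+}*\widehat{x_-},\qquad [V_+]*\Theta\,\widehat y=\widehat{x_+}*\Theta\,\widehat{x_-}. \]
The first equation holds for all types, and shows that the definition of $\widehat T_{t'}$ is symmetric in the two discs.

Choose a basis of each block that is adapted to $(\gr V_+,E_-)$ and ordered as $+,\sS,\sF,-$. In this basis $E_-$ has the word $x_-$, and the first vectors of each block span $\gr V_+$. So the first equation of \eqref{eq:sort} applies with the discs exchanged. It gives $\widehat{x_+}*[V_-]=\widehat T_{\mathrm{type}(V_+,V_-)}$ for every $V_-\in U_P^-E_-$. Therefore
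\[ [V_+]*\Theta\,\widehat y=\sum_{V_-\in U_P^-E_-}\widehat T_{\mathrm{type}(V_+,V_-)}. \]
Summing over $V_+$ completes the proof.
\end{proof}

\subsection{Statement and proof of the theorem}

\begin{theorem}\label{thm:main}
Let $\gamma$ be a $P$-noncrossing clan, and let $\tau$ be any clan. Let $u,t$ be their types, and put $d=\cro(t)-\cro(u)$. Then $v^dP_{\tau,\gamma}(v^{-2})$ is the coefficient of $B_u$ in $T_t$. Explicitly,
\begin{equation}\label{eq:main}
v^dP_{\tau,\gamma}(v^{-2})=\sum_h\wt(h)\,\langle M(h),M_u\rangle,
\end{equation}
where $h$ runs over the histories of $t$.

A history with a kink contributes only if there are blocks $l<k$, both crossed in $\gamma$, such that $f_k\ge2$ in $\tau$. If there are no such blocks, then every term of \eqref{eq:main} is a nonnegative integer times a power of $v$.
\end{theorem}
\begin{proof}
Fix $u$, and let $t$ run over the types of clans. Let $c_t$ be the coefficient of $B_u$ in $T_t$, and put $g_t=v^{\cro(t)-\cro(u)}P_{t,u}(v^{-2})$.

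Distinct types have distinct $B_t$. So Proposition~\ref{prop:leading} gives $c_t\in\delta_{t,u}+v\Z[v]$. The degree bound for intersection cohomology gives the same for $g_t$. Thus the difference $\phi_t=c_t-g_t$ lies in $v\Z[v]$.

The band basis is fixed by the bar involution. Hence Proposition~\ref{prop:bar} shows that, at $v=q^{-1/2}$,
\[ v^{-\cro(t)}\,\overline{c_t}=\sum_{z\in Z_t(\Fq)}v^{-\cro(\mathrm{type}(z))}\,c_{\mathrm{type}(z)}. \]
By \eqref{eq:KL}, the $g_t$ satisfy the same equations for infinitely many $q$. So the $\phi_t$ do too.

We show that $\phi_t=0$ by induction on $\cro(t)$. By Lemma~\ref{lem:slice} and the inductive hypothesis, only the base point of $Z_t$ contributes to the equation for $\phi_t$. So $\overline{\phi_t}=\phi_t$ at infinitely many values of $v$, and hence identically. Since $\phi_t\in v\Z[v]$, it is zero. Formula \eqref{eq:main} now follows from \eqref{eq:mu} and \eqref{eq:expand}.

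Suppose that $h$ has a kink in block $k$. By Lemma~\ref{lem:kink}, $f_k\ge2$ in $\tau$, and the kink erases two parallel strands that both pass through band $k$. Each is nontrivial and has both ends on $\Delta_-$. So both also pass through some other band $l$, and necessarily $l<k$. No step creates passages. Therefore $M(h)$ passes at most $n_k-2$ times through band $k$ and at most $n_l-2$ times through band $l$.

If $\langle M(h),M_u\rangle\ne0$, then $M_u$ consists of some of the components of $M(h)$, so it satisfies the same bounds. But $M_u$ passes $n_j-2\min(s_j,f_j)$ times through band $j$, where $s_j,f_j$ are those of $\gamma$. So blocks $l$ and $k$ are both crossed in $\gamma$.
\end{proof}

\begin{corollary}
Formula \eqref{eq:main} is manifestly positive for every $P$-noncrossing $\gamma$ when $Q_\tau$ is closed. It gives a manifestly positive formula for $P_{\tau,\gamma}$, for all $\tau$, in each of these cases:
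\begin{enumerate}
\item $\gamma$ is $P$-noncrossing with at most one crossed block;
\item $Y_\gamma$ comes from an orbit closure on $G/P$, where $P$ has at most three blocks;
\item $\gamma$ is any clan, and either $\min(p,n-p)\le2$ or $n\le5$.
\end{enumerate}
\end{corollary}
\begin{proof}
The clan of a closed orbit has no arcs, so all its $f_k$ vanish. Case (1) is immediate. In case (2) every orbit on $G/P$ avoids $(1,2,1,2)$, and only a middle block can be crossed.

In case (3), $\gamma$ has at most two arcs. If there is no crossing, take $P=B$. Otherwise the arcs $(i,j)$ and $(i',j')$ cross, and all signs of $\gamma$ are equal. Take $\{i',\dots,j\}$ as one block and make all other blocks singletons. Then (1) applies.
\end{proof}

When $P=B$, each band carries one strand and nothing is ever erased. The sum \eqref{eq:main} is then a product of two sums, one for each disc. These are the two factors in the formula of \cite{WW}.

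\begin{example}
Let $r\ge2$, and let
\[ \gamma=(1\mid2,-^{r-2},1\mid2),\qquad\tau=(+\mid-^r\mid+). \]
Then $w_+(t)=\up\dn^r\up$, $w_-(t)=\dn\up^r\dn$ and $d=2r-1$. The multicurve $M_u$ has an arc between the two intervals $\sL$ through band $1$, and an arc between the two intervals $\sR$ through band $3$. It also has $r-2$ arcs through band $2$, from $\sL$ on $\Delta_+$ to $\sR$ on $\Delta_-$.

Two histories end at $M_u$. The first joins the first two ends on $\Delta_+$, and later joins the last two strands of band $2$ on $\Delta_-$. Its weight is $v$. The second makes no join on $\Delta_+$, and then joins the first two strands of band $2$ on $\Delta_-$. Its weight is $v^r\cdot v^{r-1}$. Hence $P_{\tau,\gamma}(q)=1+q^{r-1}$.
\end{example}

\begin{example}
Let $\gamma=(1,2\mid3,2\mid3,1)$ and $\tau=(+,-\mid+,-\mid+,-)$. Both words of $\tau$ are $\dn\up\dn\up\dn\up$, and $d=5$. The multicurve $M_u$ has two arcs between the intervals $\sL$ through band $1$, two arcs between the intervals $\sR$ through band $3$, and nothing in band $2$.

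So the two strands of band $2$ must be joined to each other on one of the discs. One contributing history does this on $\Delta_+$, with weight $v^3$. Three do it on $\Delta_-$, with weights $v^3,v^3,v^5$. Hence $P_{\tau,\gamma}(q)=1+3q$.
\end{example}

\begin{example}
Let $\gamma=(1,2\mid3,2\mid4,3\mid4,1)$ and $\tau=(1,2\mid2,1\mid3,4\mid4,3)$. Here $d=4$, and $M_u$ avoids bands $2$ and $3$. The only choices occur in block $3$.

On $\Delta_+$ there are three outcomes. Both strands of band $3$ may be joined to band $2$, with weight $1$. One of them may be, with total weight $v+v^3$. Or neither is, and this does not contribute.

The second outcome has one contributing continuation, of weight $v$. The first has three. One closes two parallel curves, with weight $1$ and $\beta(2,0)=1$. One is a kink, of weight $-1$. The last has weight $v^2$. The total is
\[ v(v+v^3)+1-1+v^2=v^4+2v^2, \]
so $P_{\tau,\gamma}(q)=1+2q$.

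This can be checked directly. The slice $Z_t$ is the space of pairs of $2\times2$ matrices, and $O_u$ meets it in the pairs of rank one with a common kernel and a common image. The closure is the cone over $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$, whose local intersection cohomology polynomial is $1+2q$.
\end{example}

\end{document}
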